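\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Bk}{\operatorname{Bk}}
\newcommand{\ind}{\operatorname{ind}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\begin{document}
\title[Plane curves with small first Betti number]
{A plane curve with first Betti number 1, 2 or 3 has at most 6, 9 or 10 singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest number of singular points of an irreducible complex projective plane curve whose first Betti number is $1$, $2$ or $3$. In the first two cases we find all extremal curves. In particular, an elliptic cuspidal plane curve has at most nine cusps. One of the extremal curves gives a counterexample to Moe's conjecture on rational cuspidal curves on Hirzebruch surfaces.
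\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction.}

Let $\Gamma\subset\PP^2$ be an irreducible complex curve of geometric genus $g$. If $r_q$ denotes the number of its branches at a point $q$, then its first Betti number is $b=2g+\sum_q(r_q-1)$. A singular point with one branch is a {\em cusp}, and $\Gamma$ is {\em cuspidal} if it has no other singularities. Cusps do not affect the topology of $\Gamma$, but their number is nevertheless bounded by it. Tono \cite{T} showed that a cuspidal curve has at most $(21g+17)/2$ cusps. Orevkov \cite{O} extended this to a bound, linear in $b$, for the number of singular points of any $\Gamma$.

So there is a largest number $s(b)$ of singular points on an irreducible plane curve with first Betti number $b$. Koras and Palka \cite{KP} proved that $s(0)=4$ and that a single quintic attains this value, solving a problem of Sakai \cite{Z}. To our knowledge no other value has been determined. We find the next three.

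\medskip\noindent
\textbf{Theorem 1.} {\em We have $s(1)=6$, $s(2)=9$ and $s(3)=10$. Moreover:
\begin{enumerate}
\item[{\rm (1)}] Up to projective equivalence there are exactly two curves with $b=1$ and six singular points. They are sextics, with singularities $A_8+A_4+3A_2+A_1$ and $E_6+A_5+4A_2$.
\item[{\rm (2)}] The curves with $b=2$ and nine singular points are exactly the duals of smooth cubics.
\end{enumerate}}
\medskip

Sakai \cite{Z} also asked for the classification of elliptic cuspidal plane curves. For these, Theorem 1 replaces Tono's bound $19$ by the optimal bound $9$ and settles the extremal case.

Moe \cite{Mo1,Mo2} conjectured that a rational cuspidal curve on a Hirzebruch surface, like one in the plane, has at most four cusps. The sextics in (1) are known curves \cite{AD}, but it seems to have gone unnoticed that the first of them disproves this conjecture.

\medskip\noindent
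\textbf{Theorem 2.} {\em The surface $\F_1$ contains a rational cuspidal curve with five cusps.}
\medskip

Let $D$ be the reduced total transform of $\Gamma$ on its minimal embedded resolution. The proof of Theorem 1 compares two estimates for $h^0(2K+D)$. The upper estimate comes from the Bogomolov--Miyaoka--Yau (BMY) inequality, applied after lowering the coefficients of some branching components of $D$. Applying this inequality to a boundary with a branching component deleted is a technique of \cite[\S 2]{GKMR}. Langer's version \cite{L} also allows us to delete half of such a component. The lower estimate comes from a reduction process for $2K+D$ which keeps track of the cusps. It is an integral variant of the minimal model program for $K+\frac12D$ used in \cite{P,KP}, and the use of this adjoint divisor goes back at least to \cite{KM}. The bound $s(0)\le 4$ is not assumed and follows along the way.

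\section{Preliminaries}

We use the terminology of \cite{Mi} and \cite[\S 3]{F} for SNC divisors. We write $K$ for a canonical divisor, $\rho$ for the Picard number, $\chi$ for the topological Euler characteristic and $\#B$ for the number of components of $B$. If $T$ is a twig of curves of self-intersection $\le-2$, then $d(T)$ is its determinant, $\Bk T$ is its bark, and $\ind T=-(\Bk T)^2\ge 1/d(T)$ is its inductance.

For a reduced curve $B$ on a smooth projective rational surface we put
\[
p(B)=h^0(2K+B),\qquad \pi(B)=1+\tfrac12(2K+B)\cdot(K+B).
\]
Thus $\pi(B)$ is the holomorphic Euler characteristic of $2K+B$.

\begin{lem}\label{form}
The following hold.
\begin{enumerate}
\item[{\rm (a)}] $(K+B)^2=\pi(B)+p_a(B)-2$.
\item[{\rm (b)}] If $p_a(B)\ge2$, then $K+B$ is effective and $\pi(B)\le p(B)$.
\item[{\rm (c)}] Let $A$ be a $(-1)$-curve and $\sigma=B\cdot A$. Contracting $A$ raises $p_a$ by $\sigma(\sigma-1)/2$ and $\pi$ by $(\sigma-1)(\sigma-2)/2$. It preserves $p$ if $\sigma\le2$.
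\item[{\rm (d)}] Let $T\subset B$ be a $(-2)$-curve with $T\cdot(B-T)=1$. Replacing $B$ by $B-T$ preserves $p_a$, $\pi$ and $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) is adjunction. In (b), Riemann--Roch gives $h^0(K+B)\ge p_a(B)\ge2$, so $h^2(2K+B)=h^0(-K-B)=0$. In (c), the divisors $K+B$ and $2K+B$ exceed the pull-backs of their images by $(1-\sigma)A$ and $(2-\sigma)A$. In (d), use $(K+B)\cdot T=(2K+B)\cdot T=-1$.
\end{proof}

We use three further standard facts. On a rational surface, a nef divisor $F$ with $F^2=0$ and $K\cdot F=-2$ is the class of a fiber of a $\PP^1$-fibration. A fiber containing a $(-1)$-curve of multiplicity $1$ contains a second $(-1)$-curve. The {\em simple} (ADE) curve singularities are the double points, together with those triple points whose reduced total transform under one blow-up has only simple singularities \cite[II.8]{BHPV}.

The next lemma is the theory of peeling for a connected boundary; see \cite[Lemma 6.20]{F} and \cite[Chapter 2, \S 3]{Mi}.

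\begin{lem}\label{peel}
Let $D$ be an SNC divisor with affine complement on a smooth projective surface, and let $K+D$ be big. Assume that every $(-1)$-curve $A$ with $D\cdot A\le1$ is a component of $D$ meeting one other component twice. Then $K+D-\Bk D$ is nef and big, and $\lfloor\Bk D\rfloor=0$.
\end{lem}

We use the BMY inequality in the form of \cite[Theorem 0.1]{L}.

\begin{lem}\label{langer}
Let $(Z,B)$ be a projective log canonical surface pair, where $B$ is a boundary $\Q$-divisor. If a positive multiple of $K+B$ is effective, then $(K+B)^2\le 3e_{\rm orb}(Z,B)$.
\end{lem}

Our pairs are locally quotients of $(\C^2,\alpha\{x=0\}+\beta\{y=0\})$ by a finite diagonal group $G$ acting freely off the origin. The local orbifold Euler number at such a point is $(1-\alpha)(1-\beta)/|G|$, and $e_{\rm orb}$ is the integral of these numbers with respect to $\chi$ \cite[(0.2.2), 3.4]{L}.

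For a branch of an irreducible plane curve of degree $d\ge2$ and genus $g$, let $m$ be its multiplicity and $l>m$ its intersection number with its tangent line. The dual branch has multiplicity $l-m$. The Pl\"ucker formulas say that the dual curve has degree $2d+2g-2-\sum(m-1)$ and that
\begin{equation}\label{pl}
\sum(m+l-3)=3(d+2g-2),\quad\text{so}\quad \sum(m-1)\le\tfrac32(d+2g-2).
\end{equation}

\begin{setup}\label{tree}
We call $Q\subset D$ a {\em cusp tree} if $D$, near $Q$, is the minimal embedded resolution of a cusp with exceptional divisor $Q$. We recall its structure \cite{OZ,W}.

If the cusp has $h$ Puiseux pairs, then $Q$ contains $h$ branching components $G_1,\dots,G_h$ of $D$, each of branching number $3$. The last one, $E=G_h$, is the only $(-1)$-curve of $Q$ and meets the proper transform of the cusp. The curve $G_1$ meets two maximal twigs, with coprime determinants $2\le u<v$. The sum of their inductances is
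\[
\iota=1-\frac uv+\frac ku,\qquad\text{where } k=u\lceil v/u\rceil-v .
\]
Since $v\ge2u-k$ and $0<k<u$, we have $u/v<\frac12(1+k/u)$. Hence
\begin{equation}\label{iota}
\iota>\frac12+\frac1{2u}.
\end{equation}
For $i\ge2$ the curve $G_i$ meets one maximal twig, of determinant $u_i\ge2$. We put $u_1=u$.

There are two {\em chains at $E$}. For $h=1$ they are the two twigs. For $h\ge2$ they are the last twig and the possibly empty chain between $G_{h-1}$ and $E$. Together with $E$ they contract to a smooth point. So contracting these two chains gives $E$ the self-intersection $-e$, where $1/e$ is the product of their determinants.

Let $\omega$ be the number of blow-ups centered at nodes of the exceptional divisor. Then $K\cdot Q=\omega-1$. By the Euclidean algorithm, the $i$-th Puiseux pair contributes $1$ to $\omega$ if $u_i=2$, contributes $2$ if $u_i=3$, and contributes at least $3$ otherwise. The first pair contributes exactly $3$ only if $u=4$, or $u=5$ and $v\equiv\pm2 \pmod 5$.
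\end{setup}

\begin{setup}\label{main}
From now on $\Gamma$ has degree $d$ and has $c\ge5$ cusps. It has at most $c+b-2g$ singular points. Let $U=\PP^2\setminus\Gamma$ and let $X\to\PP^2$ be the minimal embedded resolution. The reduced total transform of $\Gamma$ is $D=C+\sum_qQ_q$, where $C$ is the proper transform and $Q_q$ lies over the singular point $q$. For a cusp $q$ we denote the $(-1)$-curve of $Q_q$ by $E_q$. We have
\[
\chi(U)=1+b,\qquad p_a(D)=b-g,\qquad \#D=\rho(X).
\]
We put $p=p(D)$. By Lemma \ref{form}(c),
\begin{equation}\label{pi}
\pi(D)=\frac{(d-4)(d-5)}2-\sum\frac{(\nu-2)(\nu-3)}2,
\end{equation}
where $\nu$ runs over the multiplicities of the reduced total transforms of $\Gamma$ at the centers of the blow-ups.
\end{setup}

\section{An upper bound for $p$}

\begin{lem}\label{bmy}
Let $D$ be a connected SNC divisor on a smooth projective surface $X$. Choose disjoint branching $(-1)$-components $E_j$ and numbers $t_j\in\{\frac12,1\}$ such that $2K+D-\sum_{t_j=1}E_j$ is effective. Choose also disjoint chains of non-branching rational components of self-intersection $\le-2$, each meeting $\sum E_j$ at most once. Let $-e_j$ be the self-intersection of $E_j$ after these chains are contracted, and put
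\[
\theta_j=E_j\cdot(D-E_j)-2-\sum\frac1{d(T)},
\]
the sum being over the chosen chains which are twigs and meet $E_j$. Then
\[
(K+D)^2+\sum_{\text{chosen twigs}}\ind T+\sum_j(t_j\theta_j-t_j^2e_j)\le3\chi(X\setminus D).
\]
The inequality is strict if $D$ has a component $C$, different from the $E_j$ and disjoint from the chosen chains, with $C\cdot(K+D-\sum t_jE_j)>0$.
\end{lem}

\begin{proof}
Let $X\to Z$ contract the chosen chains and let $B$ be the image of $D-\sum t_jE_j$. The pair $(Z,B)$ has the local form described after Lemma \ref{langer}. Since $B$ is at least half the image of $D-\sum_{t_j=1}E_j$, a multiple of $K+B$ is effective. The image of $K+D$ pulls back to $K+D-\sum\Bk T$, the sum being over the chosen twigs. Therefore
\begin{align*}
(K+B)^2&=(K+D)^2+\sum\ind T-\sum(2t_j\theta_j+t_j^2e_j),\\
e_{\rm orb}(Z,B)&=\chi(X\setminus D)-\sum t_j\theta_j,
\end{align*}
and Lemma \ref{langer} gives the inequality.

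Lemma \ref{langer} also applies to $B-\varepsilon C$ for small rational $\varepsilon>0$. Put $\gamma=C\cdot(K+B)$. This change lowers $e_{\rm orb}$ by $\varepsilon\gamma$ and lowers $(K+B)^2$ by $2\varepsilon\gamma+O(\varepsilon^2)$. So equality cannot hold for $B$ if $\gamma>0$.
\end{proof}

In a cusp tree, choose $E$ with the number $t$, all maximal twigs, and both chains at $E$. Let $w_t$ be the resulting contribution to the left side of Lemma \ref{bmy}. We call $w=\max(w_{1/2},w_1)$ the {\em weight} of the cusp.

\begin{lem}\label{weight}
In the notation of Setup \ref{tree} the following hold.
\begin{enumerate}
\item[{\rm (a)}] If $h=1$, then $w_1=2+\dfrac{k-1}u-\dfrac{u^2+u+1}{uv}$.
\item[{\rm (b)}] Let $h\ge2$ and $\iota'=\iota+\sum_{1<i<h}1/u_i$. Then $w\ge\iota'+\frac58$, and $w\ge\iota'+\frac23$ if $u_h\ge3$.
\item[{\rm (c)}] We always have $w_{1/2}\ge\frac78$.
\item[{\rm (d)}] An ordinary cusp has $w=w_{1/2}=\frac78$. Every other cusp has $w>\frac98$.
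\end{enumerate}
\end{lem}

\begin{proof}
Let $h\ge2$. Then $\theta=1-1/u_h$ and $e\le1/u_h$, and the last twig has inductance at least $1/u_h$. So
\[
w_{1/2}\ge\iota'+\frac12+\frac1{4u_h},\qquad w_1\ge\iota'+1-\frac1{u_h}.
\]
With \eqref{iota} this proves all assertions for $h\ge2$.

Let $h=1$. Then $w_t=\iota+t(1-\frac1u-\frac1v)-\frac{t^2}{uv}$, which gives (a) and the value for $(u,v)=(2,3)$. For $(3,4)$ we have $w_{1/2}>\iota=\frac{11}{12}$ and $w_1=\frac54$. Now let $v\ge5$. By \eqref{iota},
\[
w_{1/2}>1-\frac1{2v}-\frac1{4uv}\ge\frac78 .
\]
By (a), $w_1\ge\frac{13}{10}$ if $u=2$ and $w_1\ge\frac{17}{15}$ if $u=3$. If $u\ge4$, then \eqref{iota} gives $w_1>\frac32-\frac1{2u}-\frac1v-\frac1{uv}\ge\frac98$.
\end{proof}

\begin{prop}\label{upper}
In Setup \ref{main} assume that $p\ge1$. Then
\begin{equation}\label{up}
p+\tfrac78c<5+2b+g .
\end{equation}
If $U$ contains an affine line, then the two sides differ by at least $\frac{17}8$. If $U$ contains no affine line, then $\pi(D)=p$.
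\end{prop}

\begin{proof}
The divisor $D$ is big, hence so is $2(K+D)=(2K+D)+D$.

Assume first that $U$ contains no affine line. Then every $(-1)$-curve outside $D$ meets $D$ at least twice. The non-branching $(-1)$-curves of $D$ lie over nodes of $\Gamma$ and meet $C$ twice. So Lemma \ref{peel} applies, and the Kawamata--Viehweg vanishing theorem gives $\pi(D)=p$. Hence $(K+D)^2=p+b-g-2$. Apply Lemma \ref{bmy} to the $c$ cusp trees with all $t_j=\frac12$. Since $C\cdot(K+D-\frac12\sum E_q)\ge\frac c2-2>0$, we obtain \eqref{up}.

Assume now that $U$ contains an affine line. Add its closure to $D$ and blow up over its point at infinity to obtain an SNC divisor. This does not decrease $p$. Then contract $(-1)$-curves whose intersection number with the boundary is at most $1$, as long as this is possible within SNC divisors. Each contracted curve outside the boundary removes one more affine line from $U$. Let $(X',D')$ be the result and let $\ell\ge1$ be the total number of lines removed. Then $X'\setminus D'$ is affine, and
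\[
\chi(X'\setminus D')=1+b-\ell,\qquad p_a(D')=b-g .
\]
As above, Lemma \ref{peel} gives $\pi(D')=p(D')\ge p$. If $D'$ contains $c'$ of the original cusp trees, then Lemma \ref{bmy} yields
\[
p+\tfrac78c'\le5+2b+g-3\ell .
\]
Each removed line affects at most one cusp tree, and the other trees survive unless $C$ is contracted. So either $c-c'\le\ell$, or $C$ is contracted and then $\ell\ge c-2\ge3$. In both cases $3\ell-\frac78(c-c')\ge\frac{17}8$.
\end{proof}

\section{A lower bound for $p$}

\begin{setup}\label{ops}
We consider two operations on a pair $(Y,B)$.
\begin{enumerate}
\item[(I)] Contract a $(-1)$-curve $A$ with $B\cdot A\le2$.
\item[(II)] Delete from $B$ a $(-2)$-curve $T$ with $T\cdot(B-T)=1$.
\end{enumerate}
They preserve $p$ and the connectedness of $B$, and they do not decrease $p_a$ or $\pi$.

Starting from $(X,D)$, contract $Q_q$ for each simple singular point $q$. Over each remaining cusp, contract $(-1)$-curves as long as the branch of $C$ stays smooth. The centers of the inverse blow-ups have multiplicity $2$ or $3$ on the boundary, so these are operations (I). Call the result $(V,D_V)$. Each $E_q$ has been contracted, so $p_a(D_V)\ge c+g$.

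A {\em model} is a pair $(Y,B)$ obtained from $(V,D_V)$ by operations (I) and (II). It is {\em final} if no further operation is possible. In a model we write $B=C+\sum B_q$, where $B_q$ consists of the surviving components of $Q_q$. A cusp $q$ determines a branch of $C$. Let $\tau_q$ be the larger of the multiplicity of this branch and its intersection number with $B_q$. On $V$ we have $\tau_q\ge2$. If $\tau_q=2$ on $V$, then $E_q$ meets a $(-2)$-curve $T_q$ which is a tip of $D$ and is contracted by $X\to V$.
\end{setup}

\begin{lem}\label{tau}
The operations never remove $C$ and never decrease $\tau_q$.
\end{lem}

\begin{proof}
If $C$ is smooth, then $C\cdot(B-C)\ge2c$. So $C$ is neither contracted nor deleted. A deleted curve does not pass through the center of the branch, for otherwise $\tau_q=1$.

A contraction does not decrease the multiplicity of the branch. It can decrease the intersection number with $B_q$ only if the contracted curve is the only component of $B_q$ through the center. In that case this intersection number becomes the new multiplicity.
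\end{proof}

\begin{lem}\label{count}
Let $(Y,B)$ be a model.
\begin{enumerate}
\item[{\rm (a)}] Let $F$ be a fiber of a $\PP^1$-fibration of $Y$ with $f=B\cdot F\le4$, and let $a=C\cdot F$. At most $f-a$ cusps have $B_q\cdot F>0$, and the others satisfy $\sum(\tau_q-1)\le2a+2g-2$. In particular $c\le a+f+2g-2$.
\item[{\rm (b)}] Let $Y=\PP^2$, $f=\deg B\le7$ and $a=\deg C$. At most $f-a$ cusps have $B_q\ne0$, and the others satisfy $\sum(\tau_q-1)\le\frac32(a+2g-2)$. In particular $c\le\frac32(f+2g-2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Reduced fibers are SNC. So if $a=0$, then $\tau_q\ge2$ forces $B_q\cdot F>0$ for every cusp, contrary to $c\ge5$. Hence $a>0$. If $B_q\cdot F=0$, then the ramification index of the branch over the base is at least $\tau_q$. Now use the Riemann--Hurwitz formula.

(b) If $a=1$, then $\deg B_q\ge2$ for every cusp, which is impossible. For $a\ge2$ use \eqref{pl}.
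\end{proof}

\begin{lem}\label{nef}
Let $(Y,B)$ be a model and $M=2K+B$.
\begin{enumerate}
\item[{\rm (a)}] An irreducible curve $A$ with $A^2<0$ and $M\cdot A<0$ is either a $(-1)$-curve with $B\cdot A\le1$ or a curve which can be deleted by {\rm (II)}.
\item[{\rm (b)}] Let $M$ be nef. Then $\pi(B)\ge1$. If $\pi(B)=1$, then $M\sim0$. If $\pi(B)=2$, then $M$ is the class of a fiber $F$ of a $\PP^1$-fibration, and $B\cdot F=4$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $K\cdot A<0$, we are in the first case. Otherwise $A\subset B$ and
\[
0>M\cdot A=K\cdot A+2p_a(A)-2+A\cdot(B-A).
\]
As $B$ is connected and $p_a(B)>0$, we get $p_a(A)=K\cdot A=0$ and $A\cdot(B-A)=1$.

(b) Since $K+B$ is effective, $2\pi(B)-2=M\cdot(K+B)\ge0$. Also $(K+B)^2\ge\pi(B)+3$. By the Hodge index theorem, $\pi(B)=1$ gives $M\sim0$ and $\pi(B)=2$ gives $M^2\le\frac45$. In the latter case $M^2=0$ and $K\cdot M=M^2-M\cdot(K+B)=-2$.
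\end{proof}

\begin{prop}\label{final}
Let $p\le3$ and let $(Y,B)$ be a final model. Then one of the following holds.
\begin{enumerate}
\item[{\rm (i)}] $Y$ has a $\PP^1$-fibration with $B\cdot F\le4$, and with $B\cdot F\le3$ if $p=0$.
\item[{\rm (ii)}] $Y=\PP^2$, and $\deg B$ is at most $5$, equal to $6$, or equal to $7$, with $p=0$, $1$ or $3$ respectively.
\item[{\rm (iii)}] $p=3$ and $p_a(B)=7$, so that $c\le7-g$.
\end{enumerate}
\end{prop}

\begin{proof}
If $Y=\PP^2$, then (ii) holds, so assume $Y\ne\PP^2$. Put $M=2K+B$ and $\pi=\pi(B)\le p$.

Suppose that $M$ is not nef. Then it is negative on an extremal ray of the closed cone of curves. If $B$ were negative on this ray, the ray would be spanned by a curve of negative self-intersection. By Lemma \ref{nef}(a) it is not spanned by such a curve. So $K$ is negative on it, it is spanned by a fiber $F$, and $B\cdot F\le3$.

Now let $M$ be nef, so that $p\ge\pi\ge1$. If $\pi=1$, then $M\sim0$. So $Y$ has no $(-1)$-curve and its ruling has $B\cdot F=4$. If $\pi=2$, use Lemma \ref{nef}(b).

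Let $\pi=3$. Then $M\cdot(K+M)=2M^2-4$, and $M^2\le\frac{16}6$ by the Hodge index theorem. If $K+M$ is nef, it follows that $M^2=2$ and $K+M\sim0$. Then $(K+B)^2=4M^2=8$, which gives (iii).

If $K+M$ is not nef, it is negative on a $K$-negative extremal ray. Every $(-1)$-curve has $M\cdot A\ge1$, so $Y$ is a Hirzebruch surface and $M\cdot F\le1$. If $M\cdot F=0$, we have (i). If $M\cdot F=1$, then $M\cdot(K+M)=-2$, so $M^2=1$. As $M$ is nef, this forces $Y=\F_1$ with $M$ trivial on the $(-1)$-curve. But then the model is not final.
\end{proof}

Lemma \ref{count} and Proposition \ref{final} give the following.

\begin{cor}\label{lower}
If $g=0$, then $p\ge1$; moreover $p\ge3$ if $c\ge7$, and $p\ge4$ if $c\ge8$. If $g=1$, then $p\ge1$ if $c\ge9$, and $p\ge3$ if $c\ge10$.
\end{cor}

When $p\ge2$ the full weights can be used in \eqref{up}, provided that most $\tau_q$ are equal to $2$.

\begin{lem}\label{sharp}
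Let $b=2g+1$, and let $q_0$ be the point of $\Gamma$ with two branches. Put $\eta=0$ if $q_0$ is a node and $\eta=\frac14$ otherwise. Assume that $p\ge2$, that $U$ contains no affine line, and that on some model $\tau_q=2$ for all cusps but at most one. Then
\[
p+\eta+\sum_{\text{cusps}}w(q)\le5+2b+g .
\]
The inequality is strict if $g\ge1$ or if at least three cusps are ordinary.
\end{lem}

\begin{proof}
By Lemma \ref{tau} the assumption on the $\tau_q$ holds on $V$. If $\tau_q=2$, then $(2K+D)\cdot T_q=-1$ and $(2K+D-T_q)\cdot E_q=-1$. So $E_q$ is a fixed component of $|2K+D|$. For the remaining cusp, $(2K+D)\cdot E_q=0$ and $p\ge2$, so some member of $|2K+D|$ contains $E_q$. Hence $2K+D-\sum E_q$ is effective, and in Lemma \ref{bmy} we may choose each $t_j$ freely.

If $q_0$ is not a node, then $Q_{q_0}$ contains a branching $(-1)$-curve of $D$. With $t=\frac12$ it contributes at least $\frac14$. Finally, if $c_0$ cusps are ordinary, then $C\cdot(K+D-\sum t_jE_j)\ge2g-1+c_0/2$.
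\end{proof}

\section{The model obtained by contractions alone}

Operation (II) changes the Euler characteristic of the complement. To identify the extremal curves we therefore postpone it.

\begin{setup}\label{Y}
Assume that $c\ge2g+5$, that $p\ge1$ and that $U$ contains no affine line. Apply operations (I) to $(V,D_V)$ as long as possible, and call the result $(Y,B)$. Then apply operations (II) as long as possible, and call the result $(Y,B')$. Put $\Delta=B-B'$.

A {\em bubble} is a $(-1)$-curve on $X$, not in $D$, which meets $D$ in exactly two points and meets it transversally at smooth points.
\end{setup}

\begin{lem}\label{str}
In Setup \ref{Y} the following hold.
\begin{enumerate}
\item[{\rm (a)}] The curves outside $D$ contracted by $X\to Y$ are disjoint bubbles, and they miss the curves contracted by $X\to V$. If $n$ is their number, then $\#B=\rho(Y)+n$. Also $\chi(Y\setminus B)=1+b$ and $\pi(B')=p$.
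\item[{\rm (b)}] $B$ has only simple singularities.
\item[{\rm (c)}] If $B_q=0$, then the germ of $B$ at the image of $Q_q$ lies in $C$ and is isomorphic to $(\Gamma,q)$.
\item[{\rm (d)}] $X\to Y$ is an isomorphism near $\Delta$. The connected components of $\Delta$ are twigs of $D$ disjoint from $C$, and no component of $B'$ meets two of them.
\item[{\rm (e)}] $2K+B'$ is nef.
\item[{\rm (f)}] If $p=1$, then $\Delta=0$ and $2K+B\sim0$, and $Y$ has no $(-1)$-curve.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\pi(D)=p$, and $\pi\le p$ on every model. So $\pi$ is constant, and each contracted curve $A$ has $\sigma\in\{1,2\}$ in Lemma \ref{form}(c). If $A$ is not in the boundary, it meets the boundary in more than one point, since $U$ contains no affine line. So it meets it transversally at two smooth points. Every contracted curve therefore maps to a singular point of the boundary. Hence a curve $A$ outside the boundary avoids the images of the curves contracted earlier, and it is a bubble. The formulas follow from $\#D=\rho(X)$ and $A\cap U\cong\C^*$.

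(b) Each contraction produces either a double point, or a triple point whose reduced total transform is the previous boundary. Now use induction.

(c) If a contracted bubble met $Q_q$, it would acquire non-negative self-intersection when $Q_q$ is contracted. This is impossible, since $X\to Y$ contracts both. So $Q_q$ is a connected component of the exceptional locus of $X\to Y$.

(d) A singular point of $B$ on $\Delta$ is a node which disconnects $B$. Suppose it is blown up. Its preimage in $X$ is then a chain containing a $(-1)$-curve. This curve is not a bubble, because $D$ is connected. It is not in $D$, because the resolution is minimal. This contradiction proves the first assertion.

So each connected component of $\Delta$ is a branch of $D$ made of $(-2)$-curves. It is not a branch at $C$, since every $Q_q$ contains a $(-1)$-curve. No component $G$ of a $Q_q$ carries two branches made of $(-2)$-curves. Indeed, when $Q_q$ is contracted, these branches would stay untouched until $G$ is contracted. At that moment $G$ would be a $(-1)$-curve meeting two $(-2)$-curves, contrary to negative definiteness. The remaining assertions follow.

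(e) The divisor $M'=2K+B'$ is effective. If it is not nef, then by Lemma \ref{nef}(a) there is a $(-1)$-curve $A$ with $B'\cdot A\le1$. Since $B\cdot A\ge3$, we have $\Delta\cdot A\ge2$. By (d), $A\not\subset B$.

Choose components $T_1,T_2$ of $\Delta$ meeting $A$, allowing $T_1=T_2$ only if $T_1\cdot A\ge2$. Then $F=2A+T_1+T_2$ is nef and $K\cdot F=-2$. Since $M'\cdot A\le-1$ and $M'\cdot T_i\le1$, we get $M'\cdot F=0$. Hence $B'\cdot F=4$ and $(K+B')\cdot F=2$. Now $(K+B')^2\ge4$ and $F^2$ is even, so $F^2=0$ by the Hodge index theorem. Thus $F$ is the class of a fiber, and $C\cdot F=2C\cdot A\le2$. Lemma \ref{count}(a) gives $c\le2g+4$, a contradiction.

(f) By (e) and Lemma \ref{nef}(b), $M'\sim0$. If $\Delta\ne0$, then some component $T$ of $\Delta$ has $M'\cdot T=1$. So $\Delta=0$. A $(-1)$-curve would now have $B\cdot A=2$.
\end{proof}

Note that if $n=0$, then the morphism $X\to\PP^2$ factors through $Y$.

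\section{Determination of the curves with $b=1$}

In this section $b=1$ and $c\ge5$. So $g=0$, and $\Gamma$ has one point $q_0$ with two branches. Corollary \ref{lower} gives $p\ge1$, and \eqref{up} reads $p+\frac78c<7$. Hence $p\le2$. The two sides differ by at most $\frac{13}8$, so $U$ contains no affine line. We use Setup \ref{Y}.

\begin{prop}\label{p2}
We have $p=1$.
\end{prop}

\begin{proof}
Suppose that $p=2$. Then $c=5$. By Lemmas \ref{str}(e) and \ref{nef}(b), $2K+B'\sim F$ for a fiber $F$ with $B'\cdot F=4$. By Lemma \ref{count}(a), $C\cdot F\ge3$ and at most one cusp has $\tau_q>2$. So Lemma \ref{sharp} applies. Together with Lemma \ref{weight}(d) it shows first that at least three cusps are ordinary, and then that
\begin{equation}\label{five}
\eta+\sum w(q)<5 .
\end{equation}

{\sc Step 1.} {\em $\Delta\ne0$.}

Otherwise a $(-1)$-curve in a fiber would have $B\cdot A=2$, so $Y$ is a Hirzebruch surface. Let $F_1$ be the fiber through one of the ordinary cusps. By Lemma \ref{str}(c), $F_1\not\subset B$. At this cusp $B+F_1$ has type $D_5$ or $E_7$. At its other points $F_1$ meets $B$ with multiplicity at most $2$. So $B+F_1$ has only simple singularities.

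Since $B+F_1\sim2(F-K)$, there is a double cover $Z\to Y$ branched along this curve. It has only rational double points. Its irregularity is $h^1(F)=0$ and its geometric genus is $h^0(F)=2$. So the anti-invariant part of $H^2(Z,\C)$ has dimension at least $4$. But this dimension equals
\[
\chi(Z)-\chi(Y)=\chi(Y\setminus(B\cup F_1))=2-\chi(F_1\setminus B)\le3,
\]
because $F_1$ meets $B$ in at most three points.

\smallskip
{\sc Step 2.} {\em $n=0$.}

Otherwise let $A$ be a contracted bubble. Then $D+A$ is SNC, $(K+D+A)^2=2$ and $\chi(U\setminus A)=2$. We apply Lemma \ref{bmy} to $D+A$ and the five curves $E_q$, with all $t_j=\frac12$. By Lemma \ref{str}(a) and (d), the following contributions are available.
\begin{itemize}
\item Each of three ordinary cusps gives $\frac78$.
\item Of the other two cusps, one has $\tau_q=2$. With the twig $T_q$ it gives $\frac12+\frac14-\frac18=\frac58$.
\item The fifth cusp, with no chain chosen, gives $\frac14$.
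\item A tip of $D$ contained in $\Delta$ gives $\frac12$.
\end{itemize}
The left side is $2+\frac{21}8+\frac58+\frac14+\frac12=6$. But the component $C$ makes the inequality strict, so it must be less than $6$.

\smallskip
{\sc Step 3.} {\em Some cusp is not simple.}

Otherwise $\Delta\subset Q_{q_0}$. Apply Lemma \ref{bmy} to the five cusp trees and the twigs of $\Delta$. Since $(K+D)^2=1$, the inductances of these twigs add up to at most $\frac58$. So $\Delta$ is a single $(-2)$-curve, and it is a section because $F\cdot\Delta=1$.

Every $(-1)$-curve $A$ in a fiber has $B'\cdot A=2$, so it meets $\Delta$. A singular fiber would thus have a unique $(-1)$-curve, of multiplicity $1$, which is impossible. Hence $Y=\F_2$. This surface has no birational morphism to $\PP^2$, contrary to Step 2.

\smallskip
{\sc Step 4.} {\em A non-simple cusp $q$ has $\omega\le3$.}

By Lemma \ref{str}(b) and (c), $B_q\ne0$. On $X$ we have
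\[
(2K+D)\cdot Q_q=K\cdot Q_q-1=\omega-2 .
\]
This intersection number is preserved on the way to $Y$. Indeed, by Step 2 only exceptional curves over $\PP^2$ are contracted. When $\sigma=2$, the divisor $2K+B$ is a pull-back. When $\sigma=1$, a contracted curve over $q$ meets both $C$ and the rest of $B_q$ once, so it is orthogonal to $B_q$.

On $Y$ we have $2K+B\sim F+\Delta$. Each connected component $\Delta_i\subset B_q$ of $\Delta$ satisfies $F\cdot\Delta_i=1$ and $\Delta_i\cdot B_q=-1$. So if $B_q'$ is the part of $B_q$ lying in $B'$, then
\[
\omega-2=(F+\Delta)\cdot B_q=F\cdot B_q'\le4-C\cdot F\le1 .
\]

{\sc Step 5.} {\em The remaining cusps.}

Let $q$ be a non-simple cusp. By \eqref{five}, $w(q)<\frac32$.

If $h=1$, then Lemma \ref{weight}(a) gives $v\le2u+2$. Together with $\omega\le3$ this leaves the following non-simple cusps.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
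(u,v)&(3,7)&(3,8)&(4,5)&(4,7)&(4,9)&(5,7)&(5,8)&(5,12)\\ \hline
w_1&\frac{12}7&\frac{35}{24}&\frac{29}{20}&\frac54&\frac{23}{12}&\frac{53}{35}&\frac{57}{40}&\frac{113}{60}
\end{array}
\]
So $(u,v)$ is $(3,8)$, $(4,5)$, $(4,7)$ or $(5,8)$.

Let $h\ge2$. For $u=2$ we have $\iota\ge\frac56$. So Lemma \ref{weight}(b) excludes $(u_1,u_2,u_3)=(2,2,2)$ and $(u_1,u_2)=(2,3)$. Thus $h=2$, $u_2=2$, $u\le3$ and $\iota<\frac78$. This leaves $(u,v)=(2,3)$ with $\iota=\frac56$, and $(u,v)=(3,5)$ with $\iota=\frac{11}{15}$. The multiplicity sequences are $(4,2,2,\dots)$ and $(6,4,2,2,\dots)$.

In all six cases $w(q)\ge\frac54$. By \eqref{five} and Lemma \ref{weight}(d), the other four cusps are ordinary and $q_0$ is a node.

For $h=1$ the cusp has $\delta$-invariant $7$, $6$, $9$ or $14$. The genus formula then gives $(d-1)(d-2)/2=12$, $11$, $14$ or $19$. For $h=2$ the multiplicities $\nu\ge4$ in \eqref{pi} are $4,4$ in the first case and $6,5,4,4$ in the second. Since $\pi(D)=2$, this gives $(d-4)(d-5)/2=4$ or $13$. None of these equations has an integral solution.
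\end{proof}

\begin{prop}\label{sextic}
$\Gamma$ is a sextic with simple singularities.
\end{prop}

\begin{proof}
By Lemma \ref{str}(f), $B\sim-2K$, and $Y$ is $\PP^2$ or a Hirzebruch surface other than $\F_1$.

(1) Suppose that $Y$ is a Hirzebruch surface. Then $B\cdot F=4$, and $C\cdot F\ge3$ by Lemma \ref{count}(a). Define the {\em defect} of a fiber $F$ as $\chi(F\setminus B)+2$. It equals $2$ if $F\subset B$. Otherwise it equals $\sum_x((B\cdot F)_x-1)$, summed over $x\in B\cap F$. Since $\chi(Y\setminus B)=2$, the defects add up to $6$.

Suppose that $B_q$ is vertical and contains a fiber. The preimage of this fiber in $X$ properly contains $Q_q$, so it contains a bubble $A$ meeting $Q_q$. Contracting $Q_q$ makes $A^2\ge0$. Hence the preimage is $Q_q\cup A$, and it contains no $E_{q'}$ with $q'\ne q$.

Each of the $c+1\ge6$ singular points $q$ of $\Gamma$ now accounts for its own part of the total defect.
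\begin{itemize}
\item If $B_q$ contains a fiber, this fiber contributes $2$.
\item If $B_q=0$, then by Lemma \ref{str}(c) the image of $Q_q$ is a singular point of $B$ on a fiber not in $B$. It contributes at least $1$.
\item Otherwise $B_q$ is a section, $C\cdot F=3$, and all other $B_{q'}$ are vertical. By Lemma \ref{count}(a), $q$ is a cusp. The image of $E_q$ is a point of $C\cap B_q$. By the preceding paragraph its fiber is not in $B$. So this point contributes at least $1$.
\end{itemize}
It follows that $B$ contains no fiber. Then $\#B\le2$, so $n=0$ and $Y$ maps birationally to $\PP^2$. This contradicts $Y\ne\F_1$.

(2) So $Y=\PP^2$ and $\deg B=6$. Let $a=\deg C$. At most $6-a$ of the $B_q$ are non-zero. By Lemma \ref{str}(c), $C$ has at least $a$ singular points. The genus formula gives $a\ge5$.

Suppose that $a=5$, so that $B=C+L$ for a line $L$. By \eqref{pl}, $C$ has at most four singular branches. Hence $L=B_q$ for a cusp $q$, while $q_0$ and four cusps give singular points of $C$ off $L$. Let $j$ be the number of branches of $C$ centered on $L$. Then
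\[
2=\chi(\PP^2\setminus B)=1-\chi(C\setminus L)=j-1+\sum_{x\in C\setminus L}(r_x-1).
\]
So $j\le2$.

The first sum in \eqref{pl} equals $9$, and the four cusps contribute at least $8$. Hence all other branches are smooth and have contact at most $3$ with any line. It follows that $j=2$, that the contacts with $L$ are $3$ and $2$, and that the four cusps are ordinary. The two branches on $L$ have different centers, since $p_a(C)=6$. So the only other singular point of $C$ is the image of $q_0$, and it is a tacnode by the genus formula.

The dual of $C$ is now an irreducible quartic. It has a triple point given by $L$ and another singular point given by the tangent at the tacnode. This is impossible.

Hence $a=6$, $\#B=1$ and $n=0$. So $(Y,B)=(\PP^2,\Gamma)$, and Lemma \ref{str}(b) completes the proof.
\end{proof}

\section{Proof of Theorem 1}

{\sc The case $b=0$.} If $c\ge5$, then Corollary \ref{lower} and \eqref{up} give $1+\frac{35}8<5$, which is false. This recovers the bound of \cite{KP}.

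\medskip
{\sc The case $b=1$.} A curve with at least six singular points has $c\ge5$. By Proposition \ref{sextic} it is a sextic with simple singularities. Its total Milnor number is $2\cdot10-1=19$. Conversely, an irreducible sextic with simple singularities and total Milnor number $19$ has $b=1$.

These sextics have been classified up to projective equivalence through the work of Yang, Shimada and Degtyarev; the complete list is in \cite[\S\S 2.3, 2.5]{AD}. Exactly two sets of singularities in the list have more than five points, namely $A_8+A_4+3A_2+A_1$ and $E_6+A_5+4A_2$. Each is realized by a single curve. This proves $s(1)=6$ and (1).

\medskip
{\sc The case $b=2$.} Let $\Gamma$ have at least nine singular points. If $g=0$, then $c\ge7$ and $p\ge3$. Then \eqref{up} gives $3+\frac{49}8<9$, which is false.

So $g=1$, $c\ge9$ and $p\ge1$. Now \eqref{up} reads $p+\frac78c<10$. Hence $p\le2$. The two sides differ by at most $\frac98$, so $U$ contains no affine line. By Lemma \ref{count} and Proposition \ref{final}, every final model is a plane sextic with $B=C$, and $p=1$.

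By Lemma \ref{str}(f), the model $(Y,B)$ of Setup \ref{Y} is final. So $n=0$ and $\Gamma$ is a sextic. By the genus formula it has exactly nine cusps, all ordinary. Its dual has degree $3$ and genus $1$, so it is a smooth cubic. Conversely, the dual of a smooth cubic is an elliptic curve whose singularities are nine cusps. This proves $s(2)=9$ and (2).

\medskip
{\sc The case $b=3$.} Suppose that $\Gamma$ has at least eleven singular points. If $g=0$, then $c\ge8$ and $p\ge4$. Then \eqref{up} gives $4+7<11$, which is false.

So $g=1$, $c\ge10$ and $p\ge3$. Now \eqref{up} reads $p+\frac78c<12$. Hence $p=3$, $c=10$, and $U$ contains no affine line. By Lemma \ref{count} and Proposition \ref{final}, a final model is a plane septic with $\deg C\ge6$, and at most one cusp has $\tau_q>2$. Lemma \ref{sharp} gives
\[
\eta+\sum w(q)<9=10\cdot\tfrac78+\tfrac14 .
\]
So all ten cusps are ordinary and the remaining singular point is a node. The genus formula gives $(d-1)(d-2)/2=12$, which is impossible. Thus $s(3)\le10$.

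To see that $10$ is attained, consider the classical unicuspidal quintic
\[
t\mapsto(t:t^3-1:t^5-2t^2).
\]
Its branch at $t=\infty$ has $(m,l)=(2,4)$. The Wronskian of the three coordinates is a constant multiple of $4t^6+6t^3-1$, so there are six simple flexes.

A line tangent to two branches avoids the cusp, by B\'ezout's theorem. So it cuts out a polynomial $(t^2+\alpha t+\beta)^2(t-2\alpha)$. This is a linear combination of the coordinates exactly when
\[
\alpha(\beta+\alpha^2)=1,\qquad 2\beta-3\alpha^2=2\alpha\beta^2,
\]
that is, when $\alpha^3=-\frac12$ and $\beta=-3\alpha^2$. There are thus three such lines, each with contacts $2,2,1$. The dual curve is rational, and its singularities are seven cusps and three nodes. It has $b=3$, and hence $s(3)=10$. \hfill$\Box$

\section{Proof of Theorem 2}

We construct the curve directly, so that the proof does not depend on the classification of sextics. Consider the quintic
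\[
t\mapsto(1+3t:t^2+t^3:t^4-t^5).
\]
Its branches at $t=0$ and $t=\infty$ have $(m,l)=(2,4)$. The Wronskian of the coordinates is a constant multiple of $t^3(1-3t^2-3t^3)$, so there are three simple flexes. The dual curve therefore has exactly five singular branches.

Lines cut out the polynomials $\sum_{i=0}^5a_it^i$ with $a_1=3a_0$, $a_5=-a_4$ and $a_3=a_2$. A line tangent to two branches avoids both cusps, by B\'ezout's theorem. So it cuts out $(1+\alpha t+\beta t^2)^2(1+\gamma t)$ with $\beta\gamma\ne0$. The three conditions become, in turn,
\[
\gamma=3-2\alpha,\qquad \beta(2-\alpha)=-\alpha\gamma,\qquad \alpha(\alpha-2)(\alpha-3)=0 .
\]
The only solution with $\beta\gamma\ne0$ is $(\alpha,\beta,\gamma)=(3,-9,-3)$. The corresponding line has contacts $2,2,1$.

Hence the dual curve, which in suitable coordinates is the sextic
\[
t\mapsto\bigl(1+3t+3t^2:\ t^2(1+t-3t^2):\ t^4(1-t-t^2)\bigr),
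\]
has five cusps, one node and no other singular point. It is the first curve of Theorem 1(1). Blowing up the node turns $\PP^2$ into $\F_1$, separates the two branches and leaves the cusps unchanged. The proper transform is a rational cuspidal curve with five cusps. \hfill$\Box$

\end{document}
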